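\documentclass[11pt,leqno]{article}
\usepackage{amsthm,amsfonts,amssymb,amsmath}
\numberwithin{equation}{section}
\newtheorem{lem}{Lemma}[section]
\newtheorem{rem}[lem]{Remark}
\newtheorem{thm}{Theorem}
\newtheorem{cor}{Corollary}
\newcommand{\RM}{\mathbb{R}}
\newcommand{\TM}{\mathbb{T}}
\newcommand{\ZM}{\mathbb{Z}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\eps}{\varepsilon}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\ap}{{\rm ap}}

\title{Instability of Arbitrary Periodic Solutions in the Generalized Kadomtsev--Petviashvili-II Equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that the generalized KP-II equation has no stable periodic patterns unless its nonlinearity is quadratic, as in the integrable case. Let $u$ be any nonconstant spatially periodic solution that stays bounded in a fixed Sobolev norm, and suppose the nonlinearity is not quadratic near the mean of $u$. The solution may be large, may depend on both space variables, and may depend on time in any way. We show that the linearization about $u$ has exponentially growing solutions. We also show that arbitrarily small, compactly supported perturbations destroy the periodicity of $u$, or blow up, within a logarithmic time. In particular, every nonconstant smooth periodic solution of the modified KdV or Gardner equation is transversely unstable. The proof compares high and low frequency propagation speeds. Their difference is an index which turns out to be a sum of squares.
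\end{abstract}

\section{Introduction}

The generalized Korteweg--de Vries (gKdV) equation
\begin{equation}\label{gkdv}
u_t+u_{xxx}+f(u)_x=0
\end{equation}
describes long waves moving in one direction through a dispersive medium. Quadratic $f$ gives the KdV equation. Cubic $f$ gives the modified KdV (mKdV) and Gardner equations, which are used for internal waves and plasmas when the quadratic coefficient is small. Slow dependence on a second space variable leads to the generalized Kadomtsev--Petviashvili equation \cite{KP}
\[
\left(u_t+u_{xxx}+f(u)_x\right)_x-\sigma u_{yy}=0,\qquad \sigma=\pm1 .
\]
Our subject is the case $\sigma=-1$ of negative dispersion, that is, the gKP-II equation
\begin{equation}\label{gkp}
\left(u_t+u_{xxx}+f(u)_x\right)_x+u_{yy}=0 .
\end{equation}

For quadratic $f$, this is the sign associated with stability. The KdV soliton is transversely unstable when $\sigma=1$ \cite{KP,RT} and nonlinearly stable when $\sigma=-1$ \cite{MT,M}. Likewise, when $\sigma=-1$ the cnoidal waves of KdV are spectrally stable to all bounded two-dimensional perturbations. This was proved by Haragus, Li and Pelinovsky \cite{HLP}, following Spektor \cite{S}. These stability proofs rely on integrability. One would like to know whether periodic patterns owe their stability to the sign of the dispersion or to the integrable structure.

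For general $f$, the problem was taken up by Johnson and Zumbrun \cite{JZ}. They compared the high and low frequency limits of an Evans function, and showed that a periodic traveling wave of \eqref{gkdv} is transversely unstable if $\sigma\{T,M\}_{a,E}>0$. Here $\{T,M\}_{a,E}$ is the Jacobian of the period and mass with respect to two constants of integration. For $\sigma=-1$ this detects the cnoidal waves of the focusing mKdV equation, but gives no conclusion for its dnoidal waves. They asked for a nonlinear instability theorem, and for a stability theory when the Jacobian has the other sign. Subsequent work treats explicit waves \cite{HSS} and waves of small amplitude, also for other dispersion relations \cite{Ha,HW,BKP}. For a class of one-dimensional models, spectral instability of periodic waves is known to imply nonlinear instability \cite{JLL}. All of these results concern one-dimensional traveling waves, and start from an eigenvalue problem. Traveling waves, however, form only a finite-dimensional family among the periodic solutions of \eqref{gkdv}. For a general periodic solution of \eqref{gkdv} or \eqref{gkp}, there is no eigenvalue problem to study.

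In this paper we treat all bounded periodic solutions at once. To a solution $u$ of \eqref{gkp} which is periodic in $x$ and $y$ we attach the index
\begin{equation}\label{index}
\cJ(t)=\av{f'''(u)^2u_x^4}+\av{(\partial_y\Pi f'(u))^2},
\end{equation}
where $\av\cdot$ is the mean in $(x,y)$ and $\Pi$ is the mean in $x$. We prove that if $u$ is bounded in $H^{14}$ and $\inf_t\cJ(t)>0$, then $u$ is exponentially unstable, both linearly (Theorem \ref{linear}) and nonlinearly (Theorem \ref{main}). The condition on $\cJ$ holds for every nonconstant bounded solution unless $f$ is at most quadratic near $\av u$. The results thus cover line waves of any amplitude, doubly periodic waves, and quasi-periodic or chaotic motions alike. By \cite{HLP}, the quadratic exception cannot be removed.

As in \cite{JZ}, the index comes from comparing a high and a low frequency limit, but the quantities compared are speeds. Consider fronts parallel to the lines $x+\kappa y={\rm const}$, with $\kappa$ large. A weighted energy estimate shows that information crosses such fronts with speed at most $\kappa^2+\av{f'(u)}+o(1)$, up to a steep exponential tail. On the other hand, a shallow tail $e^{-b(x+\kappa y)}$, with $\mu=b\kappa^2$ large but much smaller than $\kappa$, moves with speed close to
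\[
\kappa^2+\av{f'(u)}+\mu^{-2}\cJ(t).
\]
If $\cJ>0$, the shallow tail outruns the information. We may then cut it off at the rear, where it is still tiny, and the part ahead of the cut keeps growing until it is of order one.

Several of our tools are borrowed. The weighted identity is of Kato's type \cite{K}; for KP-II see \cite{dBM,M}. High order approximate solutions were introduced into instability theory by Grenier \cite{G} and applied to transverse problems in \cite{RT}. Bounding a Lyapunov exponent from below by subharmonicity is an idea of Herman \cite{He}. The principle that causality fixes the sign of a dispersive correction is familiar in physics; see for example \cite{AAD}.

In Section 2 we describe the class of solutions and the properties of the index. In Section 3 we carry out the high and low frequency analyses and deduce the instability theorems. Section 4 discusses what remains open. Appendix A contains a normal form lemma, and Appendix B the calculation of the index.

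\section{Properties of Periodic gKP-II Solutions}

We assume throughout that $f\in C^\infty(\RM)$ and $|f(s)|\le C(1+|s|)^P$ for some $P\geq1$. Let $\TM^2=\RM^2/(L_1\ZM\times L_2\ZM)$. For real functions on $\TM^2$ we write $(g,h)=\av{gh}$, and we set $\|g\|^2=\av{|g|^2}$. On $\TM^2$, the Fourier multipliers $\partial_x^{-1}$ and $\partial_y^{-1}$ are defined to vanish on the modes where their symbols are singular. Thus $\partial_x\partial_x^{-1}=I-\Pi$.

By a \emph{bounded periodic solution} we mean a real solution $u\in C^\infty([0,\infty)\times\TM^2)$ of \eqref{gkp} such that $\av u$ is independent of $t$ and
\begin{equation}\label{bounded}
\sup_{t\geq0}\|u(t)\|_{H^{14}(\TM^2)}<\infty .
\end{equation}
Solutions of \eqref{gkdv} are included, with any choice of $L_2$. Averaging \eqref{gkp} in $x$ gives $\Pi u=\av u$, and therefore
\[
u_t=-u_{xxx}-f(u)_x-\partial_x^{-1}u_{yy}.
\]
It follows that $\av{u^2}$ is conserved. We set
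\[
q=f'(u),\qquad \bar q(t)=\av q,\qquad \tilde q=q-\bar q .
\]
By the equation, $q$, $q_t$ and $q_{tt}$ are bounded in $H^8(\TM^2)$.

The index enters the analysis through the linearized operator
\[
\cL w=-w_t-w_{xxx}-\partial_x^{-1}w_{yy}-(qw)_x ,
\]
which preserves the condition $\Pi w=0$. In Appendix B we verify that, at every time,
\begin{equation}\label{sumrule}
-(q,\cL q_x)=\cJ(t).
\end{equation}

\begin{lem}\label{positive}
Let $u$ be a bounded periodic solution and let $\cJ_0=\inf_{t\geq0}\cJ(t)$.
\begin{itemize}
\item[(i)] $\cJ(t)=0$ if and only if $f''$ is constant on the range of $u(t)$.
\item[(ii)] If $u$ is nonconstant and $f''$ is not constant on any neighborhood of $\av u$, then $\cJ_0>0$.
\end{itemize}
\end{lem}

\begin{proof}
If $\cJ(t)=0$, then $\partial_xf''(u)=0$. Since $\Pi u=\av u$, the function $u(t)$ takes the value $\av u$ on every horizontal line. Hence $f''(u)\equiv f''(\av u)$. Conversely, if $f''$ is constant on the range, then $q$ is an affine function of $u$ and both terms of \eqref{index} vanish.

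For (ii), suppose $\cJ(t_n)\to0$. A subsequence of $u(t_n)$ converges in $C^1$ to a function $w$ with $\Pi w=\av u$ and $\av{w^2}=\av{u^2}>\av u^2$. The range of $w$ is then a neighborhood of $\av u$. The preceding argument shows that $f''$ is constant on it, a contradiction.
\end{proof}

\section{Instability Analysis}

Fix a bounded periodic solution $u$ with $\cJ_0>0$, and regard it as a solution on the plane. A perturbation $v$ of $u$ satisfies
\begin{equation}\label{pert}
v_t+v_{xxx}+\partial_x^{-1}v_{yy}+\big(qv+\cN(v)\big)_x=0,\qquad \cN(v)=f(u+v)-f(u)-qv .
\end{equation}
We understand \eqref{pert} in Duhamel form, using the group generated by $-\partial_x^3-\partial_x^{-1}\partial_y^2$, which is unitary on every $H^s(\RM^2)$. The standard energy method applies (see \cite{IN}); the smooth background adds only terms with bounded coefficients. For $v_0\in C_c^\infty(\RM^2)$, it gives a unique maximal solution $v\in C([0,T^*);H^s(\RM^2))$ for all $s$. If $T^*<\infty$, then $\|v(t)\|_{W^{1,\infty}}$ is unbounded as $t\to T^*$.

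We use only data $v_0=\partial_xV_0$ with $V_0\in C_c^\infty$. Duhamel's formula then gives $v=V_x$ with $V\in C([0,T^*);H^s)$ for all $s$. With $p=V_y$ and $h=\cN(v)$ we obtain a smooth solution of the local system
\begin{equation}\label{system}
v_t+v_{xxx}+p_y+(qv+h)_x=0,\qquad p_x=v_y .
\end{equation}

Constants $C$ depend only on $f$, $L_1$, $L_2$ and the bound \eqref{bounded}. Let $R$ be the least integer exceeding $C_*(1+1/\cJ_0)$, where $C_*$ is a sufficiently large constant of this kind. Constants $C_R$ may also depend on $R$ and $\cJ_0$. We define
\begin{equation}\label{param}
\kappa=R^6,\qquad a=R^{-11},\qquad M=R^8,\qquad r=(M+\tfrac12)a,\qquad \gamma=\tfrac34R^{-13}\cJ_0 ,
\end{equation}
so that $a\kappa^2=R$ and $R^{-3}\le r\le2R^{-3}$. The coordinate moving with the front is
\[
X=x+\kappa y-\kappa^2t-\int_0^t\bar q(s)\,ds .
\]

\subsection{High Frequency Limit}

We first show that steep exponential weights in $X$ allow almost no growth. For a smooth function $\psi(t,x,y)$ with $\psi_x>0$, put $\rho=e^\psi$ and
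\[
\cH[\psi]=\psi_t+\frac{\psi_y^2}{\psi_x}+q\psi_x-q_x .
\]
Multiply the first equation of \eqref{system} by $2\rho v$, and use
\begin{gather*}
2vv_{xxx}=(v^2)_{xxx}-3(v_x^2)_x,\qquad 2vp_y=(2vp)_y-(p^2)_x,\\
2v(qv)_x=(qv^2)_x+q_xv^2 .
\end{gather*}
This gives
\begin{equation}\label{kato}
\partial_t(\rho v^2)\equiv\big(\rho\cH[\psi]+\rho_{xxx}\big)v^2-\rho_x\Big(3v_x^2+\big(p-\tfrac{\psi_y}{\psi_x}v\big)^2\Big)+2h(\rho v)_x .
\end{equation}
Here $\equiv$ means equality up to spatial derivatives of quadratic expressions in $v,v_x,p,h$. For all weights used below, the coefficients of these expressions are $O(\rho)$. By a cutoff argument, we may therefore integrate \eqref{kato} over $[0,T]\times\RM^2$ whenever $\rho(v^2+v_x^2+p^2+h^2)$ is integrable there and $\rho v^2$ is integrable at $t=0$.

\begin{lem}\label{decay}
Let $v$ solve \eqref{pert} with $v_0\in\partial_xC_c^\infty$, and let $T<T^*$, $c_1>0$, $c_2\in\RM$. Then $e^{c_1x+c_2y}(v^2+v_x^2+p^2)$ is integrable on $[0,T]\times\RM^2$.
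\end{lem}

\begin{proof}
The pair $(v,p)$ solves \eqref{system} with $h=0$ and with $q$ replaced by $\int_0^1f'(u+sv)\,ds$, which is bounded in $W^{1,\infty}$. Use \eqref{kato} with the bounded weight $\rho=(e^{-c_1x-c_2y}+\eps)^{-1}$. Then $\psi_y/\psi_x=c_2/c_1$, while $\cH[\psi]$ and $\rho_{xxx}/\rho$ are bounded independently of $\eps$. Apply Gronwall's inequality, let $\eps\to0$, and use Fatou's lemma.
\end{proof}

\begin{lem}\label{hf}
For $\kappa^{-1}\le b\le r$, define the periodic function
\[
\theta_b=-\kappa^{-2}q+2b\kappa^{-2}\partial_x^{-1}q-b\kappa^{-1}\partial_y^{-1}\Pi q .
\]
Then $\psi=2bX+\theta_b$ satisfies $b\le\psi_x\le3b$, $|\psi_{xx}|+|\psi_{xxx}|\le C\kappa^{-2}$, and $|\cH[\psi]|\le C\kappa^{-1}$.
\end{lem}

\begin{proof}
Write $\theta=\theta_b$. Its first three $x$-derivatives are $O(\kappa^{-2})$, which gives the first two claims. Since $\psi_y=\kappa\psi_x+(\theta_y-\kappa\theta_x)$ and $\theta_y-\kappa\theta_x=O(\kappa^{-1})$, we have
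\begin{align*}
\psi_y^2/\psi_x&=2b\kappa^2-\kappa^2\theta_x+2\kappa\theta_y+O(\kappa^{-2}b^{-1})\\
&=2b\kappa^2+q_x-2b(q-\Pi q)-2b(\Pi q-\bar q)+O(\kappa^{-1}).
\end{align*}
Also $\psi_t=-2b(\kappa^2+\bar q)+O(\kappa^{-1})$ and $q\psi_x=2bq+O(\kappa^{-2})$. In $\cH[\psi]$ all the explicit terms cancel.
\end{proof}

\subsection{Low Frequency Analysis}

We next study solutions with exponential profiles. Let $b$ be complex, with $\Re b\geq0$ and $0<|b|\le r$, and put
\[
\mu=b\kappa^2,\qquad D=\partial_x-b,\qquad D_y=\partial_y-\kappa b .
\]
For functions $w,g$ on $\TM^2$, the triple $(v,p,h)=e^{-bX}(w,D^{-1}D_yw,g)$ solves \eqref{system} if and only if
\begin{equation}\label{fiber}
w_t=A_bw-Dg,\qquad A_bw=\big(-D^3-D^{-1}D_y^2-\mu\big)w-\bar qw_x-D(\tilde qw).
\end{equation}
For a point $j=(\xi,k)$ of the dual lattice, set
\begin{equation}\label{symbols}
\begin{gathered}
\zeta_j=\xi+ib,\qquad s_j=\frac{k+i\kappa b}{\zeta_j}=\kappa+\frac{k-\kappa\xi}{\zeta_j},\\
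\omega_j=\zeta_j^3-\zeta_js_j^2,\qquad d_j=3(\Re\zeta_j)^2+|s_j-\kappa|^2 .
\end{gathered}
\end{equation}
The operator in parentheses in \eqref{fiber} has symbol $i\omega_j-\mu$, and
\begin{equation}\label{realpart}
\Re(i\omega_j-\mu)=(\Re b)^3-(\Re b)\,d_j\le1 .
\end{equation}
Hence the usual $H^s$ energy estimates hold for \eqref{fiber}, uniformly in $b$ and $R$. Smooth data and forcing give a unique smooth global solution, which is the limit of its Fourier--Galerkin approximations.

\begin{lem}\label{lf}
There is a function $G\in C^1([0,\infty))$, with $\frac12\le G(0)\le1$ and $G'\geq\gamma G$, having the following properties.
\begin{itemize}
\item[(i)] The solution $w_1$ of \eqref{fiber} with $b=a$, $g=0$ and $w_1(0)=1$ satisfies $\av{w_1}\geq G$ and $\|w_1\|_{H^2}\le C_RG$.
\item[(ii)] Let $2\le n\le M$ and let $g$ be smooth and real, with $\|g(t)\|_{H^2}\le G(t)^n$. The solution of \eqref{fiber} with $b=na$ and $w(0)=0$ satisfies $\|w\|_{H^2}\le C_RG^n$.
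\end{itemize}
\end{lem}

\begin{proof}
Let $b\in[a,r]$ be real, so that $\mu\geq R$. Let $Q$ be the projection onto functions of mean zero. For such a function $z$, put $\cD(z)=\sum_{j\neq0}d_j|\hat z_j|^2$. For $j\neq0$ we have
\begin{equation}\label{dj}
1+\xi^2\le Cd_j,\qquad d_j^{-1/2}\le C(\kappa^{-1}+b)|j| .
\end{equation}
Indeed, $d_j=k^2/b^2$ when $\xi=0$. When $\xi\neq0$, we have $d_j\geq3\xi^2$, and either $|k|\geq\kappa|\xi|/2$ or $d_j\geq\kappa^2/8$. Since $\kappa^{-1}+b=(\mu^{-1/2}+b^{1/2})b^{1/2}$, it follows that
\begin{equation}\label{dual}
\|z\|^2+\|z_x\|^2\le C\cD(z),\qquad |(z,F)|\le CR^{-1/2}\big(b\cD(z)\big)^{1/2}\|F\|_{H^1}.
\end{equation}
Lemma \ref{normal} in Appendix A provides a time dependent quadratic form $E$, with $\frac12\|z\|^2\le E(z)\le2\|z\|^2$, such that smooth mean zero solutions of $z_t=Q(A_bz+F-Dg)$ obey
\begin{equation}\label{energy}
\frac{d}{dt}E(z)\le-b\cD(z)+CR^{-1/2}\big(b\cD(z)\big)^{1/2}\|F\|_{H^1}+C\cD(z)^{1/2}\|g\| .
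\end{equation}

\emph{Step 1: a corrector.} Define
\[
\phi=-\mu^{-1}q_x-\mu^{-2}\cL q_x .
\]
Then $\Pi\phi=0$, $\|\phi\|_{H^3}\le C/\mu$, and $(\cL-\mu)\phi=q_x-\mu^{-2}\cL^2q_x$. On the kernel of $\Pi$, the operator
\[
A_b-\partial_t-(\cL-\mu)=-(D^3-\partial_x^3)-(D^{-1}D_y^2-\partial_x^{-1}\partial_y^2)+b\tilde q
\]
maps $H^3$ to $H^1$ with norm at most $C(\kappa b+\kappa^2b^2)$. Also $A_b1=b^3-q_x+b\tilde q$. The residual $F_0=(A_b-\partial_t)(1+\phi)$ therefore satisfies
\[
\|F_0\|_{H^1}\le C(\mu^{-2}+\kappa^{-1}+b)\le CR^{-2}.
\]
By \eqref{sumrule}, we have $(\tilde q,\phi)=\mu^{-2}\cJ$.

\emph{Step 2: differential inequalities.} Write a real solution of \eqref{fiber} as $w=\alpha(1+\phi)+z$, where $\alpha=\av w$. Since $\av{A_bw}=b^3\av w+b(\tilde q,w)$, we find
\begin{align*}
\alpha'&=b(\mu^{-2}\cJ+b^2)\alpha+b(\tilde q,z)+b\av g,\\
z_t&=Q(A_bz+\alpha F_0-\alpha'\phi-Dg).
\end{align*}
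Put $\Theta=(b\cD(z))^{1/2}$ and $E=E(z)$. By \eqref{dual}, $|(\tilde q,z)|\le CR^{-1/2}\Theta$, and so $|\alpha'|\le CR^{-3}(|\alpha|+\Theta+\|g\|)$. From \eqref{energy} and Young's inequality we obtain
\begin{align*}
E'&\le-\tfrac12\Theta^2+CR^{-5}\alpha^2+C_R\|g\|^2,\\
\big|(\alpha^2)'-2b\mu^{-2}\cJ\alpha^2\big|&\le\tfrac12bR^2\Theta^2+CbR^{-3}\alpha^2+C_R\|g\|^2 .
\end{align*}
Define $W_+=\alpha^2+bR^2E$, and $W_m=\alpha^2-mbR^2E$ for $m=1,2$. Our choice of $R$ ensures $CR^{-3}\le\frac14R^{-2}\cJ$. Hence
\begin{align}
W_+'&\le2b\big(\mu^{-2}+\tfrac14R^{-2}\big)\cJ\,W_++C_R\|g\|^2,\label{upper}\\
W_m'&\geq2b\big(\mu^{-2}-\tfrac14R^{-2}\big)\cJ\,\alpha^2\qquad\text{if }g=0.\label{lower}
\end{align}

\emph{Step 3: bounds in $L^2$.} In case (i) we have $\mu=R$, $\alpha(0)=1$ and $z(0)=-\phi(0)$. Thus $W_2(0)\geq1-Ca\geq\frac12$. By \eqref{lower}, $W_2$ is nondecreasing, so that $\alpha>0$ and $aR^2E\le\alpha^2/2$ for all time. Set $G=W_1^{1/2}$. Then $\frac12\le G(0)\le1$, $G\le\alpha\le\sqrt2G$ and $\|w_1\|\le C_RG$. Moreover, \eqref{lower} gives
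\[
G'/G\geq\tfrac34R^{-13}\cJ(t)\geq\gamma .
\]
In case (ii) we have $\mu\geq2R$, and \eqref{upper} gives
\[
W_+'\le nR^{-13}\cJ\,W_++C_RG^{2n}\le\tfrac43n(G'/G)W_++C_RG^{2n}.
\]
Therefore $(G^{-2n}W_+)'\le-\frac23n\gamma\,G^{-2n}W_++C_R$, and $\|w\|\le C_RG^n$.

\emph{Step 4: derivatives.} For a spatial multi-index $\beta$ with $|\beta|=1$ or $2$, the function $\partial^\beta w$ has mean zero. It solves \eqref{fiber} with $g$ replaced by $[\partial^\beta,q]w+\partial^\beta g$. By \eqref{energy} and \eqref{dual},
\[
\frac d{dt}E(\partial^\beta w)\le-C_R^{-1}E(\partial^\beta w)+C_R\big(\|w\|_{H^{|\beta|-1}}^2+\|g\|_{H^2}^2\big).
\]
As $G$ is increasing, this yields the bounds in $H^1$ and then in $H^2$, in both cases.
\end{proof}

\subsection{Linear and Nonlinear Instability}

The growth found in Lemma \ref{lf} is that of a spatially unbounded solution. Lemma \ref{hf} allows us to transfer it, first to bounded solutions of the linearized equation and then to localized solutions of the nonlinear one.

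\begin{thm}\label{linear}
Let $u$ be a bounded periodic solution of \eqref{gkp} with $\cJ_0>0$. There is a set of $\xi\in(-r,r)$ of positive measure for which the Bloch wave solution of
\[
v_t+v_{xxx}+\partial_x^{-1}v_{yy}+(f'(u)v)_x=0,\qquad v(0)=e^{i\xi(x+\kappa y)},
\]
satisfies
\[
\limsup_{t\to\infty}\frac1t\log\av{|v(t)|^2}^{1/2}\geq\frac\gamma2\geq\frac{\cJ_0^{14}}C .
\]
\end{thm}

\begin{proof}
Let $w$ solve \eqref{fiber} with $g=0$ and $w(0)=1$, and put $\Phi_t(b)=\av{w(t)}$. The solution in the statement is $v=e^{-bX}w$ with $b=-i\xi$. The Galerkin approximations of $w$ are holomorphic in $b$ and converge uniformly in $b$. Hence $\Phi_t$ is holomorphic in the half disk $\{\Re b>0,\ |b|<r\}$ and continuous on its closure away from $0$. By \eqref{realpart}, $|\Phi_t|\le e^{Ct}$.

When $\Re b\geq\kappa^{-1}$ there is a better bound. Apply \eqref{kato} to the real and imaginary parts of $e^{-bX}w$, using the weight of Lemma \ref{hf} with parameter $\Re b$, and add the results. Every term is then periodic, and $|\rho_{xxx}|\le Cr^3\rho\le\rho/\kappa$. Averaging over $\TM^2$ gives $|\Phi_t(b)|\le Ce^{Ct/\kappa}$.

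Let $\varpi$ be the harmonic measure of the half disk at the point $a$. On the arc $b=re^{i\varphi}$, its density is the difference of the Poisson kernels of the full disk at $a$ and $-a$. Thus $d\varpi\le C(a/r)\cos\varphi\,d\varphi$ there. The arc has measure at most $Ca/r$. Its part with $\Re b<\kappa^{-1}$ has measure at most $C(a/r)(r\kappa)^{-2}\le Ca/(r\kappa)$. Consequently,
\[
\int_{\rm arc}\log^+|\Phi_t|\,d\varpi\le C+\frac{Ca}{r\kappa}\,t\le C+CR^{-14}t\le C+\frac\gamma4t .
\]
By Lemma \ref{lf}(i), $|\Phi_t(a)|\geq\frac12e^{\gamma t}$. Since $\log^+|\Phi_t|$ is bounded and subharmonic,
\[
\int_{[-ir,ir]}\frac1t\log^+|\Phi_t|\,d\varpi\geq\frac{3\gamma}4-\frac Ct .
\]
The integrand is bounded independently of $t$, so the reverse Fatou lemma applies. As $\varpi$ is an absolutely continuous probability measure, the upper limit of the integrand exceeds $\gamma/2$ on a set of positive length. Finally, $\cJ_0\le C$ implies $R\le C/\cJ_0$, which gives the stated bound on $\gamma$.
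\end{proof}

We now come to our main result.

\begin{thm}\label{main}
Let $u$ be a bounded periodic solution of \eqref{gkp} with $\cJ_0>0$. There are constants $\eta,C_0>0$ with the following property. For every $s\geq0$ and all sufficiently small $\eps>0$, there is $v_0\in C_c^\infty(\RM^2)$ with $\|v_0\|_{H^s}\le\eps$ such that the solution $U=u+v$ with $U(0)=u(0)+v_0$ either blows up by the time $C_0\log(1/\eps)$, or satisfies
\begin{equation}\label{loss}
\sup_{(x,y)\in\RM^2}|U(t,x+L_1,y)-U(t,x,y)|\geq\eta
\end{equation}
at some time $t\le C_0\log(1/\eps)$. In either case $\|U(t)-u(t)\|_{W^{1,\infty}}\geq\eta/2$ at some such time within the lifespan of $U$.
\end{thm}

\begin{proof}
We use two small parameters $0<\delta<\vartheta_1\le\frac12$. From here on, constants $C$ may depend on $R$ and $\cJ_0$, but never on $\delta$ or $\vartheta_1$. Let $\ell=\log(1/\delta)$, and define $T>0$ by $\delta G(T)=\vartheta_1$. By Lemma \ref{lf},
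\begin{equation}\label{time}
T\le\ell/\gamma,\qquad \delta G(t)\le\vartheta_1e^{-\gamma(T-t)}\quad\text{for }0\le t\le T .
\end{equation}
Let $\tau$ denote translation by $L_1$ in $x$, so that $\tau U-U=\tau v-v$.

\emph{Step 1: the approximate solution.} Let $w_1$ be as in Lemma \ref{lf}. For $2\le n\le M$, let $w_n$ solve \eqref{fiber} with $b=na$, zero initial data, and forcing
\[
g_n=\sum_{m=2}^n\frac{f^{(m)}(u)}{m!}\sum_{n_1+\dots+n_m=n}w_{n_1}\cdots w_{n_m}\qquad(n_i\geq1).
\]
Since $H^2(\TM^2)$ is an algebra contained in $L^\infty$, Lemma \ref{lf} and induction give $\|w_n\|_{H^2}+\|g_n\|_{H^2}\le CG^n$. The functions
\[
v^\ap=\sum_{n=1}^M\delta^ne^{-naX}w_n,\qquad h^\ap=\sum_{n=2}^M\delta^ne^{-naX}g_n,
\]
together with the corresponding $p^\ap$, solve \eqref{system}. Put
\[
\vartheta=\delta G(t)e^{-aX},\qquad \Upsilon=\min(\vartheta^M,\vartheta^{M+1}).
\]
Then $|h^\ap|\le C(1+\Upsilon)$ everywhere. By Taylor's formula,
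\begin{equation}\label{taylor}
|v^\ap|\le C\vartheta,\qquad|\cN(v^\ap)-h^\ap|\le C\Upsilon\qquad\text{where }\vartheta\le1 .
\end{equation}

\emph{Step 2: the weight.} Define
\begin{gather*}
\psi_0=2rX+\theta_r+\gamma_0(T-t),\qquad \psi_\pm=aX\pm y+\gamma_1(T-t),\\
\rho=e^\psi=\big(e^{-\psi_0}+e^{-\psi_+}+e^{-\psi_-}\big)^{-1}.
\end{gather*}
We choose $\gamma_0,\gamma_1>0$ so that $\cH[\psi_i]\le-2/\kappa$ for $i=0,\pm$. By Lemma \ref{hf}, we can take $\gamma_0$ to be $R^{-6}$ times a constant independent of $R$. Since $M\gamma=\frac34R^{-5}\cJ_0$, our choice of $R$ gives
\begin{equation}\label{compare}
\gamma_0\le\tfrac12M\gamma .
\end{equation}
This inequality is the comparison of the two speeds.

The space-time gradient of $\psi$ is a convex combination of those of the $\psi_i$, and $\cH$ is a convex function of the gradient. Hence $\cH[\psi]\le-2/\kappa$ and $a\le\psi_x\le1$. For $m\le3$ we have $\partial_x^me^{-\psi_i}=O(r^m)e^{-\psi_i}$, uniformly in $R$. It follows that $|\rho_{xxx}|\le\rho/\kappa$.

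For $0<\epsilon_0<1$ we have $\psi\le(1-\epsilon_0)\psi_0+\epsilon_0\min(\psi_+,\psi_-)$. Fixing $\epsilon_0$ small and using \eqref{compare}, we obtain
\begin{equation}\label{rho}
\rho\le C\exp\big(2r'X-\epsilon_0|y|+M\gamma(T-t)\big),\qquad \rho\le\exp\big(aX-|y|+\gamma_1(T-t)\big),
\end{equation}
with a fixed $r'$ such that $Ma<r'<(M+1)a$. Changing variables from $x$ to $\vartheta$ shows that $\int e^{2r'X}\Upsilon^2dx=C(\delta G)^{2r'/a}\le C(\delta G)^{2M}$. By \eqref{time} and \eqref{rho},
\begin{equation}\label{source}
\int_0^T\!\!\int_{\RM^2}\rho\Upsilon^2\le C\vartheta_1^{2M}\int_0^Te^{-M\gamma(T-t)}dt\le C\vartheta_1^{2M}.
\end{equation}

\emph{Step 3: the initial data.} At $t=0$ we have $X=x+\kappa y$ and $v^\ap=\delta e^{-aX}$. Consider the box
\[
-\ell/(2a)\le X\le\lambda\ell,\qquad|y|\le\lambda\ell,
\]
where $\lambda$ is a large constant. Let $\chi$ be a smooth function equal to $1$ on the box and supported within distance $1$ of it, with derivatives bounded independently of $\delta$. We take
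\[
v_0=-a^{-1}\delta\,\partial_x\big(\chi e^{-aX}\big),\qquad\text{so that}\qquad\|v_0\|_{H^s}\le C_s\delta^{1/2}\ell .
\]
The error $Y=v-v^\ap$ vanishes initially on the box, and $|Y(0)|\le C\delta e^{-aX}$ elsewhere. By \eqref{time} and the first bound in \eqref{rho}, the region $X<-\ell/(2a)$ contributes at most $C\delta^2\delta^{-M}\delta^{M-1}$ to $\int\rho Y^2$ at $t=0$. By the second bound, the remaining region contributes at most $C\delta^{2-\gamma_1/\gamma}(\delta^{a\lambda}+\delta^{\lambda-1/2})$. Fixing $\lambda$ large enough, we get
\begin{equation}\label{initial}
\int_{\RM^2}\rho Y^2\Big|_{t=0}\le C\delta .
\end{equation}

\emph{Step 4: the error estimate.} Suppose that $T^*>T$ and that
\begin{equation}\label{contra}
\|\tau v(t)-v(t)\|_{L^\infty}\le\eta_1\qquad\text{for }0\le t\le T,
\end{equation}
where $\eta_1>0$ will be chosen independently of $\delta$ and $\vartheta_1$. The error $Y$ solves \eqref{system} with $h=\cN(v)-h^\ap$. By Lemma \ref{decay} and \eqref{rho}, it has the integrability needed for \eqref{kato}. Hence, with $K=2\kappa+1/a$,
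\begin{equation}\label{error}
\begin{aligned}
\int\rho Y^2\Big|_{t=0}^{t=T}&\le\int_0^T\!\!\int\rho\Big(-\frac{Y^2}\kappa-3aY_x^2+2|h|(|Y|+|Y_x|)\Big)\\
&\le\int_0^T\!\!\int\rho\Big(-\frac{Y^2}{2\kappa}+Kh^2\Big).
\end{aligned}
\end{equation}
Choose $\eta_0\in(0,1]$ so that $\cN$ has Lipschitz constant at most $(8\kappa K)^{-1/2}$ on $[-\eta_0,\eta_0]$. Choose $\vartheta_0\in(0,1]$ so that $|v^\ap|\le\eta_0/4$ where $\vartheta\le\vartheta_0$. Where $\vartheta>\vartheta_0$ we have $1\le C\Upsilon$. Using \eqref{taylor} on the set where $\vartheta\le\vartheta_0$ and $|v|\le\eta_0$, and bounding $\cN(v)$ and $h^\ap$ separately elsewhere, we find
\begin{equation}\label{hbound}
Kh^2\le\frac{Y^2}{4\kappa}+C\Upsilon^2+C|v|^{2P}{\bf1}_{\{|v|>\eta_0\}} .
\end{equation}

To control the last term, let $\eta_1=\eta_0/(2n_0)$, where $n_0$ is a large integer. If $|v|>\eta_0$ at a point, then $|\tau^{n_0}v|\geq|v|/2$ there, by \eqref{contra}. Also $\tau^{n_0}\rho\geq e^{n_0aL_1}\rho$. Thus, at each time,
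\[
\int_{|v|>\eta_0}\rho|v|^{2P}\le4^Pe^{-n_0aL_1}\int_{|v|>\eta_0/2}\rho|v|^{2P}.
\]
These integrals are finite, since $v(t)$ vanishes at infinity. On the set where $\eta_0/2<|v|\le\eta_0$, either $|Y|\geq\eta_0/4$ or $\vartheta>\vartheta_0$, so that $|v|^{2P}\le C(Y^2+\Upsilon^2)$. For large $n_0$ we conclude that
\[
\int_{|v|>\eta_0}\rho|v|^{2P}\le Ce^{-n_0aL_1}\int\rho(Y^2+\Upsilon^2),
\]
with $C$ independent of $n_0$. We fix $n_0$ so large that \eqref{hbound} gives
\[
\int\rho Kh^2\le\frac1{2\kappa}\int\rho Y^2+C\int\rho\Upsilon^2 .
\]
Then \eqref{source}, \eqref{initial} and \eqref{error} yield
\begin{equation}\label{final}
\int_{\RM^2}\rho Y^2\Big|_{t=T}\le C\big(\delta+\vartheta_1^{2M}\big).
\end{equation}

\emph{Step 5: conclusion.} At time $T$, the set $\Omega=\{0\le X\le L_1,\ 0\le y\le L_2\}$ is a period cell. On $\Omega$ and on $\Omega+(L_1,0)$ we have $\rho\geq1/C$. On $\Omega$,
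\[
\tau v^\ap-v^\ap=(e^{-aL_1}-1)\,\delta e^{-aX}w_1+O(\vartheta_1^2),
\]
and $\delta\av{w_1(T)}\geq\delta G(T)=\vartheta_1$. Taking norms in $L^2(\Omega)$ and using \eqref{final}, we obtain
\[
\|\tau v(T)-v(T)\|_{L^\infty}\geq\vartheta_1/C-C\vartheta_1^2-C\delta^{1/2}.
\]
Fix $\vartheta_1$ small. The right side then exceeds a constant $\eta_2>0$ for all small $\delta$.

Thus either $T^*\le T$, or \eqref{loss} holds at some $t\le T$ with $\eta=\min(\eta_1,\eta_2)$. The choices $\delta=\eps^3$ and $C_0=3/\gamma$ prove the first assertion. The last one follows from the blow-up criterion and from $\|\tau v-v\|_{L^\infty}\le2\|v\|_{L^\infty}$.
\end{proof}

\begin{rem}
Inequality \eqref{loss} puts $U(t)$ at distance at least $\eta/2$, in $L^\infty$, from every function of period $L_1$ in $x$. The defect is already visible on two adjacent cells. It therefore cannot be removed by a translation, or by a phase modulation of $u$ with small gradient.
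\end{rem}

Combining the theorems with Lemma \ref{positive} gives the following consequences. In them, ``unstable'' means that the conclusions of both Theorem \ref{linear} and Theorem \ref{main} hold.

\begin{cor}\label{all}
Suppose $f''$ is not constant on any interval; for example, $f(u)=\pm u^n$ with $n\geq3$. Then every nonconstant bounded periodic solution of \eqref{gkp} is unstable.
\end{cor}

For the mKdV equation of either sign, smooth periodic solutions are global, and the conservation laws of \cite{MGK} bound each Sobolev norm uniformly in time. The Gardner equation reduces to mKdV by adding a constant to $u$ and passing to a moving frame. In these cases, then, \eqref{bounded} is automatic.

\begin{cor}
Let $f$ be any polynomial of degree three. Then every nonconstant smooth periodic solution of \eqref{gkdv} is unstable as a solution of \eqref{gkp}.
\end{cor}

This applies to $f(u)=u^2+\beta u^3$ for every $\beta\neq0$, however small. It includes the dnoidal waves that the index of \cite{JZ} leaves undecided for $\sigma=-1$, and all nonconstant periodic finite-gap solutions.

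\begin{rem}
For a smooth traveling wave $u(x-c_1t,y-c_2t)$, whether a line wave or doubly periodic, \eqref{bounded} holds and $\cJ$ is constant. By Lemma \ref{positive}(i), such a wave is unstable unless $f$ agrees with a polynomial of degree at most two on its entire range.
\end{rem}

\section{Conclusions \& Discussion}

Negative dispersion alone does not stabilize periodic patterns. If $f$ is nowhere quadratic, every nonconstant bounded periodic solution of \eqref{gkp} is linearly and nonlinearly unstable. For this sign of the dispersion, this gives the nonlinear instability theorem asked for in \cite{JZ}. It also shows that the stability theory proposed there cannot go beyond the quadratic case, if all localized perturbations are admitted. The Jacobian of \cite{JZ} detects co-periodic perturbations. The perturbations used here are long in $x$, which is why the sign of that Jacobian plays no role.

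The index has a simple meaning. Formally, $\cJ$ is the second derivative of the Hamiltonian of \eqref{gkp} along the flow $u_s=f'(u)_x$. For quadratic $f$ this flow is a translation, and the derivative vanishes. Thus $\cJ$ measures the failure of Galilean invariance along the solution.

Several questions remain. We have assumed the bound \eqref{bounded}, with no attempt to optimize the exponent, and it would be desirable to require only conserved quantities to be bounded. Our argument says nothing about quadratic $f$, or about perturbations with a prescribed period. It also says nothing about $\sigma=1$, where the two square terms in \eqref{kato} have opposite signs. Finally, \eqref{index} makes sense for almost periodic and stationary random solutions. For these the gap expressed by the first inequality in \eqref{dj} is lost, and Lemma \ref{lf} would need a different proof.

\appendix

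\section{A Normal Form Lemma}

The modes with $k$ near $\kappa\xi$ are only weakly damped in \eqref{fiber}. We show that all of their interactions are either strongly damped or rapidly oscillating. We keep the notation \eqref{symbols}, with $b\in[a,r]$ real, and use \eqref{dj} and \eqref{dual}.

\begin{lem}\label{normal}
There is a $C^1$ family of symmetric operators $N(t)$ on real mean zero functions such that $E(z)=\|z\|^2+(Nz,z)$ satisfies $\frac12\|z\|^2\le E(z)\le2\|z\|^2$ and the estimate \eqref{energy}.
\end{lem}

\begin{proof}
On mean zero functions, write $QA_b=\Lambda+B+b^3$. Here $\Lambda$ is the multiplier with symbol $\Lambda_j=i\omega_j-\mu-b^3$, and $Bz=-\bar qz_x-QD(\tilde qz)$. By \eqref{realpart} and \eqref{dual}, $\Re\Lambda_j=-bd_j$ and $\|Bz\|\le C\cD(z)^{1/2}$.

For distinct nonzero lattice points $j,l$, put $\nu=j-l=(n,m)$. The operator $H=B+B^*=Q(2b\tilde q-q_x)$ has zero diagonal, and its other entries are $H_{jl}=(2b-in)\hat q_\nu$. Set
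\[
\Delta_{jl}=\overline{\Lambda_j}+\Lambda_l,\qquad S_{jl}=\max\big(\sqrt{d_jd_l},\,|\Delta_{jl}|\big).
\]
Then $S_{jl}=S_{lj}\geq1/C$. Since $\Lambda_j$ and $\Lambda_l$ have negative real parts, $|\Delta_{jl}|\geq|\omega_j-\omega_l|$. We claim that
\begin{equation}\label{claim}
|2b-in|\le CR^{-1}b\,|\nu|^5S_{jl}.
\end{equation}

Suppose first that $n=0$. It is enough to show $S_{jl}\geq\kappa^{1/2}/C$. This is clear if $d_j\geq\kappa$ or $d_l\geq\kappa$. Otherwise $s_j$ and $s_l$ lie within $\kappa^{1/2}$ of $\kappa$, and $|\omega_j-\omega_l|=|m||s_j+s_l|\geq\kappa/C$.

Now let $n\neq0$. Since $R/b\le\kappa^2$ and $R\le\kappa$, it is enough to show
\[
C|\nu|^4S_{jl}\geq\min(\kappa^2,\kappa/b).
\]
This is clear if $|\nu|^2\geq\kappa$, so assume $|\nu|^2<\kappa$.

If one of the two points has vanishing first coordinate, we may assume by symmetry that $j=(0,k)$ and $l=(-n,k-m)$. Then
\[
\sqrt{d_jd_l}\geq\frac{|k|}{Cb}\Big(1+\frac{|k-m+\kappa n|}{|n|}\Big)\geq\frac{\kappa}{Cb},
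\]
as one sees by treating $|k|\geq\kappa|n|/2$ and $|k|<\kappa|n|/2$ separately.

Suppose finally that both first coordinates are nonzero. If $d_j$ and $d_l$ are both at least $\kappa^2/64$, we are done. Otherwise, by symmetry, $|s_l-\kappa|\le\kappa/8$, and hence $|s_l-m/n-\kappa|\le\kappa/4$. We use the resonance identity for KP-II,
\[
\omega_j-\omega_l=n^3-\frac{m^2}n+\frac{n\zeta_l}{\zeta_j}\Big(3\zeta_j^2+\big(s_l-\tfrac mn\big)^2\Big).
\]
The last factor has real part at least $\kappa^2/2$. Moreover $|\zeta_j/(n\zeta_l)|=|n^{-1}+\zeta_l^{-1}|\le C$ and $|n^3-m^2/n|\le C\kappa^{3/2}$. Thus $|\omega_j-\omega_l|\geq\kappa^2/C$, and \eqref{claim} is proved.

Define $N_{jl}=-H_{jl}/\Delta_{jl}$ if $j\neq l$ and $|\Delta_{jl}|\geq\sqrt{d_jd_l}$, and $N_{jl}=0$ otherwise. This matrix is Hermitian and preserves real functions. By \eqref{claim},
\[
|N_{jl}|+\frac{|H_{jl}+\Delta_{jl}N_{jl}|}{\sqrt{d_jd_l}}\le\frac{Cb}R|\nu|^5|\hat q_\nu|,\qquad|\partial_tN_{jl}|\le\frac{Cb}R|\nu|^5|\partial_t\hat q_\nu| .
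\]
The sum $\sum|\nu|^6(|\hat q_\nu|+|\partial_t\hat q_\nu|)$ is bounded, because $q$ and $q_t$ are bounded in $H^8$. Young's convolution inequality therefore gives
\begin{equation}\label{Nbounds}
\begin{gathered}
\|Nz\|+\|N_tz\|\le\frac{Cb}R\|z\|,\qquad\|\partial_xNz\|\le\frac{Cb}R(\|z\|+\|z_x\|),\\
\big|\big((H+N\Lambda+\Lambda^*N)z,z\big)\big|\le\frac{Cb}R\cD(z).
\end{gathered}
\end{equation}
In particular, $\frac12\|z\|^2\le E(z)\le2\|z\|^2$. If $z_t=Q(A_bz+F-Dg)$, then
\begin{align*}
\frac d{dt}E(z)={}&-2b\cD(z)+\big((H+N\Lambda+\Lambda^*N)z,z\big)+2(Nz,Bz)+(N_tz,z)+2b^3E(z)\\
&+2(z+Nz,F-Dg).
\end{align*}
By \eqref{Nbounds} and \eqref{dual}, the first line on the right is at most $-(2-C/R)b\cD(z)\le-b\cD(z)$. The same bounds, with one integration by parts in the term containing $g$, show that the second line is at most
\[
CR^{-1/2}(b\cD(z))^{1/2}\|F\|_{H^1}+C\cD(z)^{1/2}\|g\| .
\]
This proves \eqref{energy}.
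\end{proof}

\section{Calculation of the Index}

We verify \eqref{sumrule}. Since $\partial_x^{-1}\partial_y^2q_x=(I-\Pi)q_{yy}$, integration by parts gives
\[
-(q,\cL q_x)=\av{q_{xx}^2-q_xq_t-qq_x^2-q_y^2}+\av{(\Pi q_y)^2}.
\]
Let $\Psi=\int_0^uf''(s)^2ds$. Then $q_xq_t=\Psi_xu_t$, and by \eqref{gkp},
\[
\av{q_xq_t}=-\av{\Psi u_{xt}}=\av{\Psi\,(u_{xxxx}+f(u)_{xx}+u_{yy})}=\av{\Psi_{xx}u_{xx}-qq_x^2-q_y^2}.
\]
Hence
\[
-(q,\cL q_x)=\av{q_{xx}^2-\Psi_{xx}u_{xx}}+\av{(\Pi q_y)^2}.
\]
Finally,
\[
q_{xx}=f''(u)u_{xx}+f'''(u)u_x^2,\qquad\Psi_{xx}=f''(u)^2u_{xx}+2f''(u)f'''(u)u_x^2 .
\]
Therefore $q_{xx}^2-\Psi_{xx}u_{xx}=f'''(u)^2u_x^4$, which proves \eqref{sumrule}.

\end{document}
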